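# Confinement of dispersive shock waves in the three dimensional Benjamin–Ono equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A step along a paraboloid front in the three dimensional Benjamin–Ono (3DBO) equation evolves by the spherical Benjamin–Ono (sBO) equation, which is not known to be integrable. Its dispersive shock wave (DSW) has so far been described by formal modulation theory and numerics. We study its small dispersion limit rigorously, for all times and with no modulation ansatz. In the logarithmic time $\tau$, the mean field of every limit stays within $L^1$ distance $O(\log^2\tau)$ of the Rankine–Hugoniot shock, and the wave energy decays exponentially ahead of this layer. For the planar DSW the same distance grows linearly. We also solve the sBO–Whitham system exactly for its unique steady bore. This bore has a square-root leading edge, and its leading soliton is twice as high as the jump.

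## 1. Introduction

Weak dispersion resolves a breaking wave into an oscillatory zone, the dispersive shock wave. The standard description rests on Whitham averaging [1], which Gurevich and Pitaevskii [2] applied to a step; see [3] for a review. For the Benjamin–Ono (BO) equation the zone expands linearly in time [4]. Formal theory shows that viscosity stops the expansion [5], and that friction can make the leading wave of a bore differ from an isolated soliton [6]. Rigorous small dispersion limits for BO have been obtained from inverse scattering or from Gérard's explicit formula [7, 8, 9].

Parabolic fronts in (2+1) dimensions were reduced to cylindrical equations in [10], and a (2+1) dimensional modulation system followed in [11]. The work closest to ours is that of Demirci [12]. He reduced the 3DBO equation along a paraboloid to the sBO equation, derived a Whitham system formally, and solved it numerically. That study gives no analytical description of the DSW and leaves its long time behaviour open.

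Here we locate the DSW at all times, starting from the sBO equation itself. Theorem 1 shows that it is confined to a thin layer around the classical shock, although the equation has no viscosity. Theorem 2 gives an exact steady DSW of the Whitham system of [12]. We know of no earlier result of either kind for this equation.

Several of our tools are borrowed. We use the Bock–Kruskal transformation [13], whose link with the resolvent of the Lax operator was found in [14]. The Markov–Krein representation was applied to BO in [15], and Cauchy kernels are used to localize the Lax operator in [16]. Compensated compactness [17], kinetic formulations [18] and interaction functionals [19] come from the theory of conservation laws. The new points are that spherical spreading dissipates the Bock–Kruskal densities, and that this dissipation controls the oscillations.

Section 2 recalls the reduction and sets up the limit. Section 3 derives modulation equations, proves both theorems and compares BO with sBO. Section 4 lists what remains open. The properties of the Bock–Kruskal transformation are proved in the Appendix.

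## 2. Reduction of the 3DBO equation to a BO equation with growing dispersion

The 3DBO equation is
$$(U_t+UU_X+\epsilon\mathcal HU_{XX})_X+\lambda(U_{YY}+U_{ZZ})=0,\tag{2.1}$$
where the Hilbert transform $\mathcal H$ has symbol $i\operatorname{sgn}k$. Following [12], fix $t_0>0$ and put
$$U=f(\eta,t),\qquad \eta=X+\frac{Y^2+Z^2}{4\lambda(t+t_0)}.$$
Since $\eta_t+\lambda(\eta_Y^2+\eta_Z^2)=0$, Eq. (2.1) holds whenever $f$ solves the sBO equation
$$f_t+ff_\eta+\frac{f}{t+t_0}+\epsilon\mathcal Hf_{\eta\eta}=0.\tag{2.2}$$
With $\tau=\log(1+t/t_0)$, $x=\eta/t_0$ and $f=e^{-\tau}u$, this becomes
$$u_\tau+uu_x=h\Lambda u_x,\qquad h=\epsilon e^\tau/t_0,\qquad \Lambda a=|\partial_x|a=\frac1\pi\int\frac{a-\tilde a}{(x-\tilde x)^2}\,d\tilde x .\tag{2.3}$$
A tilde always denotes evaluation at $\tilde x$.

Let $u_0=\mathbf 1_{x<0}$, and let $\psi$ be smooth, nonincreasing and equal to $u_0$ for $|x|\ge1$. We consider solutions $u=u^\epsilon$ with
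$$u-\psi\in C^\infty([0,\infty);H^\infty),\qquad u(\cdot,0)\le1,\qquad \|u(\cdot,0)-u_0\|_2\to0\quad(\epsilon\to0),\tag{2.4}$$
where $H^\infty=\bigcap_kH^k$. This covers the smoothed steps of [12] as their width tends to zero. Global smooth solutions are obtained as in [20]. Indeed, the variation of $h$ adds to the derivative of each BO conserved functional only a combination of its own terms, which Gronwall's inequality absorbs.

Below, "bounded" means uniformly in small $\epsilon$ and in $\tau$ on compact intervals. The identity
$$\frac{d}{d\tau}\|u-\psi\|_2^2=-\int\psi'(u-\psi)^2+2\int(u-\psi)(h\Lambda\psi'-\psi\psi')$$
shows that $u-\psi$ is bounded in $L^2$. Both $\|u-\psi\|_2^2$ and $\int u\phi$, for $\phi\in C_c^\infty$, are then uniformly Lipschitz in $\tau$. Hence
$$\|u(\cdot,\tau)-u_0\|_2\to0\quad\text{as }(\epsilon,\tau)\to0.\tag{2.5}$$
We pass to a sequence $\epsilon\to0$ along which $u$ and $u^2$ converge weakly and $u$ generates a Young measure. A bar denotes a weak limit in $(x,\tau)$. Set
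$$n=1-\bar u,\qquad v=\tfrac12\big(\overline{u^2}-\bar u^2\big),\qquad \mathcal E=\tfrac12\overline{(1-u)^2}=\tfrac12n^2+v.$$

Let $P_y=e^{-y\Lambda}$ be convolution with the Poisson kernel. If $a,b$ are bounded in $L^2+L^\infty$ and $y\to0$ with $\epsilon$, then in distributions
$$aP_yb-bP_ya\to0,\qquad h(a\Lambda b-b\Lambda a)\to0,\qquad ha_x\Lambda a\to0.\tag{2.6}$$
The first two hold because $[P_y,\phi]$ and $h[\Lambda,\phi]$ tend to zero as maps $L^2+L^\infty\to L^1\cap L^2$. For the third,
$$\int\phi\, a_x\Lambda a=\frac1{2\pi}\iint a\,\tilde a\;\partial_x\partial_{\tilde x}\frac{\phi-\tilde\phi}{x-\tilde x},$$
and this kernel is $O((1+x^2)^{-1}(1+\tilde x^2)^{-1})$. Likewise $P_ya-a\to0$ if $a$ is bounded in $L^1+L^\infty$.

## 3. Dispersive shock waves in the sBO equation

In this section $C$ and $c$ denote positive absolute constants.

**Theorem 1.** *For every such limit, $\bar u\le1$ and $\overline{u^2}$ is a function. For all $T\ge16$, almost all $\tau\le T$ and all $r\ge0$,*
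$$\int_{\mathbb R}\big|\bar u(x,\tau)-\mathbf 1_{x<\tau/2}\big|\,dx\le C\log^2T,\tag{3.1}$$
$$\int_{\tau/2+r}^\infty\overline{u^2}(x,\tau)\,dx\le CT\exp\Big(-\frac{r}{C\log T}\Big),\tag{3.2}$$
$$\int_0^T\!\!\int_{-T}^\infty\Big[\overline{u^2}-\bar u^2+\bar u^2(1-\bar u)\Big]dx\,d\tau\le CT\log T.\tag{3.3}$$

The proof occupies Sections 3.1–3.3.

### 3.1 Modulation equations for the sBO equation

For $\kappa>0$ put $z=1+\kappa$, $\delta=h/\kappa$ and $m=(z-u)/\kappa$. The Bock–Kruskal variable $g=e^\ell$ is defined by
$$m=\frac1g-\delta\Big(\Lambda\ell+\frac{\Lambda g}{g}\Big).\tag{3.4}$$
In terms of
$$d=\delta(g\Lambda\ell-\Lambda g)=\frac\delta\pi\int\frac{g(\ell-\tilde\ell)-g+\tilde g}{(x-\tilde x)^2}\,d\tilde x\ \ge\ \frac\delta\pi\int\frac{(\sqrt g-\sqrt{\tilde g})^2}{(x-\tilde x)^2}\,d\tilde x,\tag{3.5}$$
Eq. (3.4) takes the two forms
$$m=\frac{1+d}{g}-2\delta\Lambda\ell,\qquad mg=1-d-2\delta\Lambda g.\tag{3.6}$$
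Let $T_a$ be the Toeplitz operator with symbol $a$ on the Hardy space $L^2_+$, and let $L=T_{1-u}-2ih\partial_x$. Let $K(\tilde x)=\sqrt{y/\pi}\,(\tilde x-x+iy)^{-1}$ be the normalized Cauchy kernel at $x+iy$.

**Lemma 1.** *We have $L\ge0$. Equation (3.4) has a unique solution with $\ell+\log(1+(1-\psi)/\kappa)\in H^\infty$. It is smooth in $(\tau,\kappa)$, and for each fixed $\kappa$ the following hold.*

*(i) For $y>\delta$, $P_yg\le(1-\delta/y)^{-1}$ and*
$$(1-\delta/y)\,e^{P_y\ell}\le\kappa\langle(\kappa+L)^{-1}K,K\rangle\le e^{P_y\ell}.$$

*(ii) $g^2\le64d$ wherever $g\ge8$. Both $g$ and $1/g$ are bounded in $L^2+L^\infty$.*

*(iii) $\log(g/\kappa)$ is convex in $\kappa$. The function $w=-\kappa\partial_\kappa\log(g/\kappa)$ satisfies $0\le w\le7$, $\bar w=\bar g$ and $\overline{gw}\le\overline{g^2}$.*

*(iv) There is a function $\sigma$ such that*
$$\begin{aligned}\ell_\tau+z\ell_x-u_x+h\Lambda\ell_x+h\ell_x\Lambda\ell&=-\sigma,\\ g_\tau+zg_x-\kappa\ell_x-h\Lambda g_x+h(g_x\Lambda\ell+\ell_x\Lambda g)&=-g\sigma.\end{aligned}\tag{3.7}$$
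*Here $\sigma$ and $g\sigma$ are bounded in $L^1+L^\infty$, and $\sigma-d\to0$ in distributions.*

The proof is in the Appendix. All integrals in $p$ below run over $(-\infty,1)$.

**Proposition 2.** *Along a subsequence, there is a function $0\le\zeta(x,\tau,p)\le1$ such that, for every $\kappa>0$,*
$$n=\int\zeta\,dp,\qquad \mathcal E=\int(1-p)\zeta\,dp,\qquad \bar\ell=-\int\frac{\zeta\,dp}{z-p}.\tag{3.8}$$
*Put $\chi=\mathbf 1_{p>0}-\zeta$, and let $D_\kappa$ be the nonnegative measure $\bar d$. Then*
$$\bar u_\tau+\tfrac12\big(\overline{u^2}\big)_x=0,\qquad \partial_\tau\!\int p\chi\,dp+\partial_x\!\int p^2\chi\,dp\le0,\tag{3.9}$$
$$\partial_\tau\!\int\frac{p\chi}{z-p}\,dp+\partial_x\!\int\frac{p^2\chi}{z-p}\,dp=-zD_\kappa,\tag{3.10}$$
*with initial value $\chi=\mathbf 1_{0<p<u_0}$. Moreover $\chi=0$ for $x>\tau$. For $F=\int p(1-p)\chi\,dp\ge0$, the integral $\int_0^T\!\int_{-R}^\infty F$ is finite and grows at most polynomially in $R$.*

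*Proof.* We use the exponential, or Markov–Krein, representation [21]. If $\nu$ is a probability measure on $[0,\infty)$ with finite first and second moments $\nu_1,\nu_2$, there is $0\le\zeta\le1$ with
$$\int\frac{\kappa\,d\nu(k)}{\kappa+k}=\exp\Big(-\int\frac{\zeta\,dp}{z-p}\Big),\qquad\int\zeta=\nu_1,\qquad\int(1-p)\zeta=\nu_2-\tfrac12\nu_1^2.$$
Apply this to the spectral measure of $L$ in the vector $K$, with $y=\sqrt\epsilon$, and call the result $\zeta^\epsilon$.

For real $a$, Parseval's identity on the disc gives $\|T_aK\|^2=\frac12P_y(a^2)+\frac12(P_ya)^2$. Also $\|h\,\partial K\|=O(h/y)$. Hence, up to $o(1)$ in $L^1_{\rm loc}$,
$$\int\zeta^\epsilon=P_y(1-u),\qquad\int(1-p)\zeta^\epsilon=\tfrac12P_y\big((1-u)^2\big),\qquad\int\frac{\zeta^\epsilon}{z-p}=-P_y\ell,$$
the last by Lemma 1(i). Let $\zeta$ be a weak-* limit of $\zeta^\epsilon$. The middle relation gives tightness in $p$. So (3.8) holds, except that a defect measure $\mathcal E'=\mathcal E-\int(1-p)\zeta\ge0$ may remain.

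The function $\omega=\mathbf 1_{p>\bar u}-\zeta$ has the sign of $p-\bar u$, and
$$\int\omega\,dp=0,\qquad\int|p-\bar u|\,|\omega|\,dp=v-\mathcal E'.\tag{3.11}$$
With (2.5), this identifies the initial value of $\int G\chi\,dp$ for every Lipschitz function $G(p)$.

By (2.6), the limits of (2.3) and (3.7) are the first equation of (3.9) and $\bar\ell_\tau+z\bar\ell_x-\bar u_x=-D_\kappa$. Together they give (3.10), with $\mathcal E'$ subtracted from the flux. Test this with $\theta(x-\tau)$, where $\theta$ is smooth, bounded, nondecreasing and zero near $-\infty$. The density and flux are bounded by a multiple of $\overline{u^2}$, so there is no contribution from $+\infty$. We obtain
$$\iint\theta\,\frac{p\chi}{z-p}\,dp\,dx\,\Big|_{\tau}+\int_0^\tau\!\!\int\theta'\Big(\int\frac{p(1-p)\chi}{z-p}\,dp+\mathcal E'\Big)\le\frac1{2\kappa}\int_{-\infty}^0\theta .$$
Since $p\chi\ge0$, taking $\theta$ supported in $[0,\infty)$ gives $\chi=0$ for $x>\tau$. Multiplying by $z$ and letting $z\to\infty$ gives $\mathcal E'=0$ and the bound on $F$. The same operation on (3.10) now gives the inequality in (3.9). ∎

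### 3.2 Control of the oscillations by the dissipation

**Proposition 3.** *Let $\kappa>0$ and $M\ge4$. Let $E$ be the Lebesgue density of $MD_\kappa+\overline{(m-M)_+}$. Then, almost everywhere on $\{n\le\kappa\}$,*
$$\int\frac{|p-\bar u|^3}{(z-p)^3}\,|\omega|\,dp\le C\kappa E.\tag{3.12}$$

*Proof.* Further subsequences change neither side, so we extract them freely. A weak limit that is a measure is represented by its Lebesgue density.

*Step 1: oscillations on the scale $\delta$.* Kato's inequality gives $\mathbf 1_{g<1/M}\Lambda\ell\le-\Lambda(-\ell-\log M)_+$. By (3.6), the weak limit of $\mathbf 1_{g<1/M}\,d/g$ is therefore at most $\overline{(m-M)_+}$. Thus $\overline{d/g}\le E$.

The Poisson kernel is at most $y/(\pi x^2)$, so (3.5) gives
$$\frac dg\ge\frac\delta y\Big(\frac{P_yg}{g}-1-P_y\ell+\ell\Big).$$
Consequently $\overline{P_yg/g}\le1+4E$ for $y=2\delta$ and $y=4\delta$.

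Write $a^\sharp=P_{2\delta}a$, and let $[a]^2(x)$ be the $P_{2\delta}$-average of $(a(x)-\tilde a)^2$. We have
$$(\ell-\tilde\ell)^2\le\frac g{\tilde g}+\frac{\tilde g}g-2,\qquad(g-\tilde g)^2\le32(\sqrt g-\sqrt{\tilde g})^2+g^2\mathbf 1_{g\ge8}+\tilde g^2\mathbf 1_{\tilde g\ge8}.$$
With (2.6), (3.5) and Lemma 1(ii), it follows that
$$\overline{[\ell]^2}+\overline{[g]^2}\le CE,\qquad\overline{g^\sharp(1/g)^\sharp}=\overline{P_{4\delta}g/g}\le1+4E.\tag{3.13}$$

*Step 2: conservation form.* Extend $a,b\in\{g,\ell\}$ harmonically to $y>0$. The product $(a_x-ia_y)(b_x-ib_y)$ is holomorphic, so the Cauchy–Riemann equations give
$$\delta(a_x\Lambda b+b_x\Lambda a)^\sharp=\partial_xJ(a,b),\qquad J(a,b)=\delta\int_{2\delta}^\infty(a_yb_y-a_xb_x)\,dy.$$
For $y\ge2\delta$,
$$|\nabla a(x,y)|\le\frac1\pi\int\frac{|a(x+s)-a(x)|}{\sqrt{s^2+4\delta^2}}\,\frac{ds}{\sqrt{s^2+y^2}}.$$
Hilbert's inequality then gives $\delta\int_{2\delta}^\infty|\nabla a|^2dy\le C[a]^2$. Also $|\nabla g|\le P_yg/y\le2/y$. Hence
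$$|J(\ell,\ell)|\le C[\ell]^2,\qquad|J(g,\ell)|\le C\min(1,[g])\,[\ell].\tag{3.14}$$

Apply $P_{2\delta}$ to (3.7), use (3.6), and note that $\partial_\tau a^\sharp=(a_\tau)^\sharp-2\delta\Lambda a^\sharp$. We find that the space-time fields $(\ell^\sharp,z\ell^\sharp+\kappa F_1)$ and $(g^\sharp,zg^\sharp+\kappa F_2)$ have divergences bounded in $L^1_{\rm loc}$, where
$$F_1=m^\sharp+\delta\Lambda\ell^\sharp+\tfrac12J(\ell,\ell)=\Big(\frac{1+d}g\Big)^\sharp-\delta\Lambda\ell^\sharp+\tfrac12J(\ell,\ell),$$
$$F_2=-\ell^\sharp-\delta\Lambda g^\sharp+J(g,\ell).$$

*Step 3: oscillations on longer scales.* By Lemma 1(ii), $\ell$ is bounded in $L^q+L^\infty$ for every finite $q$. Also $0<g^\sharp\le2$. So the first field is bounded in $L^2_{\rm loc}$ and the second in $L^4_{\rm loc}$. By Murat's lemma their divergences are precompact in $W^{-1,3/2}_{\rm loc}$ and $W^{-1,3}_{\rm loc}$, respectively. The div–curl lemma [17] then says that their determinant passes to the weak limit:
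$$\overline{(g^\sharp-\bar g)F_1}=\overline{(\ell^\sharp-\bar\ell)F_2}.$$

The terms containing $\delta\Lambda$ cancel by (2.6). By Jensen's inequality, the even centred moments of $\ell^\sharp$ are at most those of $\ell$. Put $V=\overline{(\ell-\bar\ell)^4}$. Using (3.13), (3.14) and Hölder's inequality with exponents $4,4,2$, we get
$$\bar g\;\overline{1/g}-1-\overline{(\ell-\bar\ell)^2}\le CE+CV^{1/4}E^{3/4}.$$
Let $\Theta(s)=\cosh s-1-s^2/2$, which is convex. The left side is the mean of $\Theta(s_1-s_2)$ over two independent samples from the Young measure of $\ell$. It is therefore at least $\overline{\Theta(\ell-\bar\ell)}\ge V/24$. Young's inequality gives
$$\overline{\Theta(\ell-\bar\ell)}\le CE.\tag{3.15}$$

*Step 4: return to $\omega$.* Put $\mu=\bar m=1+n/\kappa\in[1,2]$. By (3.6), $\mu=\overline{1/g}+\overline{d/g}$. By (3.8),
$$\gamma:=\bar\ell+\log\mu=\int\frac{\omega\,dp}{z-p},\qquad 0\le\gamma\le\log2 .$$
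Both $\log(g/\kappa)$ and $g/\kappa$ are convex in $\kappa$, so their $\kappa$-derivatives pass to the limit. Differentiating twice and using Lemma 1(iii),
$$\kappa\mu\int\frac{\omega\,dp}{(z-p)^2}=\mu\bar g-1,\qquad2(\kappa\mu)^2\int\frac{\omega\,dp}{(z-p)^3}=\mu^2\overline{gw}-1\le\mu^2\overline{g^2}-1 .$$
Since $\frac{p-\bar u}{z-p}=\frac{\kappa\mu}{z-p}-1$, expanding the cube gives
$$\frac1{\kappa\mu}\int\Big(\frac{p-\bar u}{z-p}\Big)^3\omega\,dp\le\overline{\Psi(\mu g)}+\frac{\overline{d/g}}\mu,\qquad\Psi(s)=\frac{s^2}2-3s+3\log s+\frac1s+\frac32 .$$

Here $\Psi(1)=0$ and $\Psi'(s)=(s-1)^3/s^2$. Thus $\Psi(\mu g)\le C\Theta(\ell-\bar\ell)+C\gamma^4$ where $g\le8$, and $\Psi(\mu g)\le2g^2\le128d$ elsewhere. Finally, (3.15) gives
$$e^\gamma=\overline{e^{\bar\ell-\ell}}+e^{\bar\ell}\,\overline{d/g}\le1+C(\sqrt E+E).$$
As $\gamma\le1$, this implies $\gamma^4\le CE$, and (3.12) follows. ∎

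Now fix $T\ge16$. Let $\mathcal D$ be the Lebesgue density of $\int_1^T\kappa D_\kappa\,d\kappa$, and put
$$N=\int\frac{|p-\bar u|^3}{(2+n-p)^2}\,|\omega|\,dp\le v.$$
We claim that
$$N\le C\big(M\mathcal D+v/M+F/T\big).\tag{3.16}$$

Suppose first that $1+n\le T/4$, and integrate (3.12) over $1+n\le\kappa\le T$. On the right, $\kappa(m-M)_+\le(|u-\bar u|-M\kappa/2)_+$, whose integral in $\kappa$ is at most $(u-\bar u)^2/M$. On the left,
$$\int_{1+n}^T(z-p)^{-3}d\kappa\ge c(2+n-p)^{-2}\quad\text{for }1-p\le T.$$
The range $1-p>T$ contributes at most $F/(T-1)$ to $N$. This gives (3.16).

Suppose next that $1+n>T/4$. Then $F_*=\int(1-p)^2\zeta\ge n^3/3\ge9$. Also $F_*\le\frac83+2F$, so $F_*\le3F$. Hence $N\le\mathcal E\le\sqrt{nF_*}\le\sqrt3F_*/n\le CF/T$, and (3.16) holds again.

### 3.3 Position of the front

Define
$$G(p)=p+\frac1{\log T}\int_1^T\frac{p\,d\kappa}{1+\kappa-p},\qquad\beta=\int G\chi\,dp,\qquad j=\int pG\chi\,dp.$$
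For $p\le1$ we have $1\le G/p\le2$ and $1\le G'\le3$, and $G/p^2$ decreases on $(0,1]$. In particular $\frac12\overline{u^2}\le\beta\le\overline{u^2}$ and $\beta-j\ge F$. By Proposition 2,
$$\beta_\tau+j_x\le-\mathcal D/\log T.\tag{3.17}$$
The interaction of the densities $n$ and $\beta$ is
$$I=nj-\beta\int p\zeta\,dp=\iint(q-p)\,\zeta(p)\,G(q)\chi(q)\,dp\,dq.$$

**Lemma 4.** *For every $0\le\zeta\le1$ with finite second moment, $I\le\mathcal E$ and $I\le CN-c(v+n\bar u^2)$.*

*Proof.* By (3.11) and $|\omega|\le1$, we have $\int|\omega|\le2\min(n,\sqrt v)$. Splitting the integral for $v$ at $|p-\bar u|=\theta(1+n)$, with $0<\theta\le1$, gives
$$v\le2\theta n(1+n)+9N/\theta^2.\tag{3.18}$$

In the double integral for $I$, the region $q>0$ contributes at most $\mathcal E$. The region $q<0<p$ contributes at most $0$. After symmetrization, the region $p,q<0$ contributes
$$-\frac12\iint_{p,q<0}(q-p)\big(G(q)-G(p)\big)\zeta(p)\zeta(q)\le-\frac1{12}\Big(\int_{p<0}\zeta\Big)^4.$$
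Here we used $G'\ge1$ and the fact that an interval has the least variance among densities of given mass bounded by $1$. So $I\le\mathcal E-(n-1)_+^4/12$. With (3.18),
$$I+v+n\bar u^2\le18N+C(1+n)^3-(n-1)_+^4/12.$$
This proves the lemma for $n\ge n_0$, with $n_0$ absolute. It also proves it for $N\ge N_0$, for any fixed $N_0>0$.

Let $n\le n_0$ and $N\le N_0$. By (3.18), $v$ is as small as we please if $N_0$ is small, and $\beta\le C$. Write
$$I=v\beta+n\int W\chi\,dq,\qquad W(q)=G(q)\Big(q-\frac{1+\bar u}2\Big).$$
We show that $\int W\chi\le-c\beta+CN$.

If $|\bar u|\le\frac18$, then $q-\frac{1+\bar u}2\le-\frac18$ for $q\le\frac14$, while $\int_{q>1/4}\chi=\int_{q>1/4}\omega\le CN$. This gives the bound.

If $|\bar u|>\frac18$, write $\int W\chi=\int_0^{\bar u}W+\int W\omega$. Consider the mean of $q$ between $0$ and $\bar u$ with weight $|G|$. It is at most $3\bar u/4$ when $\bar u>0$, because $G/q^2$ decreases. It is at most $\bar u/2$ when $\bar u<0$, because $G$ increases. In both cases
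$$\int_0^{\bar u}W\le-\frac14\int_0^{\bar u}G\le-\frac{\bar u^2}8.$$
Since $W\omega\le0$ for $q<-n_0$, we have $\int W\omega\le C\sqrt v$. The bound follows for $N_0$ small.

Using (3.18) with small $\theta$ on the term $v\beta$, we obtain $I\le CN-cn\beta$. It remains to note that $n\bar u^2\le2n\beta$ and $v\le C(n\beta+N)$. The last inequality follows from $v\le\beta$ if $n\ge\frac12$, and from (3.18) and $\beta\ge\frac18$ otherwise. ∎

*Proof of Theorem 1.* The first two assertions follow from (3.8). Combining Lemma 4 with (3.16), for a large absolute $M$, gives
$$I\le C_1(\mathcal D+F/T)-c_1(v+n\bar u^2).\tag{3.19}$$

Introduce the mass potential
$$\Delta(x,\tau)=x_++\frac12\int_0^\tau\big(\overline{u^2}-1\big)\,d\tau'.$$
By (3.9), $\Delta_x=n\ge0$ and $\Delta_\tau=-\int p\zeta$. These lie in $L^\infty_\tau L^2_{\rm loc}$ and $L^\infty_\tau L^1_{\rm loc}$, so $\Delta$ is continuous. Clearly $\Delta\ge x-\tau/2$. Also $\Delta\ge0$, because $\Delta_\tau+\Delta_x=\mathcal E\ge0$. Set
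$$\rho=C_1\log T,\qquad\Phi=\exp\Big(\frac\Delta\rho+\frac{x-\tau}T\Big).$$
Testing (3.17) with $\Phi$ gives, for almost every $\tau$,
$$\int\beta\Phi\,dx\,\Big|_\tau\le T+\int_0^\tau\!\!\int\Phi\Big(\frac I\rho-\frac FT-\frac{\mathcal D}{\log T}\Big).\tag{3.20}$$

To justify this, first mollify $\zeta$, $\mathcal D$ and $\Delta$ in $x$. The linear relations persist, and $\Delta$ becomes locally Lipschitz. As the mollification is removed, $I$ converges almost everywhere and is bounded above by the mollified $\mathcal E$, so Fatou's lemma applies. There is no term from $+\infty$, since $\chi=0$ for $x>\tau$. There is none from $-\infty$, since $\Phi$ decays exponentially there and the other integrals grow polynomially.

By (3.19) and (3.20),
$$\int\beta\Phi\,dx\,\Big|_\tau+\frac{c_1}\rho\int_0^\tau\!\!\int\Phi\,(v+n\bar u^2)\le T.$$
For $\tau\le T$ and $x\ge-T$ we have $\Phi\ge e^{-2}$, which gives (3.3). For $x\ge\tau/2$ we have $\Phi\ge e^{-1}e^{(x-\tau/2)/\rho}$, so
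$$\int_{\tau/2}^\infty\overline{u^2}\,e^{(x-\tau/2)/\rho}\,dx\le6T.$$
This gives (3.2).

Finally let $x_1=\tau/2+2\rho\log T$. By the Cauchy–Schwarz inequality, $\int_{x_1}^\infty|\bar u|\le(6\rho/T)^{1/2}\le C$. Since $\Delta=x-\tau/2$ for $x>\tau$,
$$\int_{-\infty}^{x_1}(1-\bar u)\,dx\le\Delta(x_1)=x_1-\frac\tau2+\int_{x_1}^\infty\bar u\,dx\le2\rho\log T+C.$$
The left side of (3.1) is therefore at most $4\rho\log T+C$. ∎

### 3.4 Exact solution of the sBO–Whitham system

Let $(r_1,r_2,r_3)$ be $2e^\tau$ times the Riemann variables $(c,a,b)$ of [12]. The Whitham system derived there becomes autonomous:
$$\begin{aligned}\partial_\tau r_1+r_1\partial_xr_1&=r_2-r_3,\\ \partial_\tau r_2+r_2\partial_xr_2&=r_1-r_3,\\ \partial_\tau r_3+r_3\partial_xr_3&=r_1-r_2.\end{aligned}\tag{3.21}$$
The underlying periodic wave has $\bar u=r_1-r_2+r_3$ and $\overline{u^2}=r_1^2-r_2^2+r_3^2$. At $r_2=r_3$ it is a soliton of height $4(r_3-r_1)$. Solutions of (3.21) with $r_1\le r_2\le r_3\le1$ satisfy (3.9) and (3.10), with
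$$\zeta=\mathbf 1_{(r_1,r_2)\cup(r_3,1)},\qquad D_\kappa=\frac{(r_2-r_1)(r_3-r_1)(r_3-r_2)}{(z-r_1)(z-r_2)(z-r_3)}.$$

By a *steady bore* we mean a $C^1$ solution $r_1<r_2<r_3$ depending only on $\xi=x-V\tau<0$, with two end conditions. As $\xi\to0$, $r_1\to0$ and $r_2,r_3$ have a common finite limit. As $\xi\to-\infty$, both $\bar u$ and $\overline{u^2}$ tend to $1$.

**Theorem 2.** *There is exactly one steady bore, and its speed is $V=\frac12$. For $0<s<1$ put $q=\sqrt{(s^{-1}+1+s)/3}$ and $k=1/(q-s)$. The bore is*
$$r_1=-sk,\qquad r_{2,3}=\frac{1-sqk\mp k}2,\qquad\xi=-\int_0^s\Big(\frac12+sk\Big)\frac{d(sk)}k.\tag{3.22}$$
*It satisfies $\overline{u^2}=\bar u=k(1-s)$, and*
$$r_{2,3}-\tfrac12\sim\mp\sqrt{|\xi|}\quad(\xi\to0),\qquad1-\bar u\sim\frac1{6|\xi|}\quad(\xi\to-\infty).\tag{3.23}$$

*Proof.* Put $\alpha_i=r_i-V$, so that the left sides of (3.21) are $\alpha_i\alpha_i'$. The alternating sum of the right sides vanishes, and so does their alternating sum with weights $\alpha_i$. With the condition at $\xi=0$, this gives
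$$\alpha_1^2-\alpha_2^2+\alpha_3^2=V^2,\qquad\alpha_1^3-\alpha_2^3+\alpha_3^3=-V^3.\tag{3.24}$$
The first relation reads $\overline{u^2}=2V\bar u$, so $V=\frac12$.

Let $k=r_3-r_2$. Since $(\alpha_1^2)'=-2k$, the variable $r_1$ is negative and increasing in $\xi$. Put $s=-r_1/k$. Then (3.24) is equivalent to
$$\alpha_2+\alpha_3=-s(1+sk),\qquad(1-s^3)k^2=3s(1-s)(1+sk)^2.$$
The value $s=1$ would give $r_1=r_2$. Hence $1+sk=qk$, which forces $q>s$, that is $s<1$. The equation for $r_1$ then gives the formula for $\xi$. This proves uniqueness.

Conversely, $q$ decreases from $\infty$ to $1$ on $(0,1)$, so $k$ and $sk$ increase from $0$ to $\infty$. Thus (3.22) defines smooth functions of $\xi<0$. They are ordered, because $r_2-r_1=\frac12k(1-s)(q-1)>0$. They satisfy (3.24) and the equation for $r_1$. Differentiating (3.24) and using $\alpha_2\ne\alpha_3$ gives the other two equations.

As $s\to0$, we have $k\sim\sqrt{3s}$ and $|\xi|\sim k^2/4$. As $s\to1$, we have $q-1\sim(1-s)^2/6$ and $|\xi|\sim k\sim1/(1-s)$. Since $1-\bar u=k(q-1)$, these give (3.23) and the end conditions. ∎

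### 3.5 Comparison between the BO and sBO equations

For constant $h$, the Whitham solution of the step problem is $r_1=0$, $r_2=x/\tau$, $r_3=1$ [4]. Its leading edge has speed $1$, and its leading soliton has height $4$. For this solution the left side of (3.1) equals $\tau/4$, and the left side of (3.3) is of order $T^2$.

Theorem 1 shows that spherical spreading removes this linear expansion and halves the speed in the variables $(x,\tau)$. The steady bore has that same speed $\frac12$, and its leading soliton has height $2$. By (3.23), its tail makes the integral in (3.3) exactly of order $T\log T$.

The values ahead of the front in [12] describe an isolated soliton of speed $t_0^2/(t+t_0)^2$. Such a soliton never passes $\eta=t_0$. But $\Delta\ge0$ means $\int_x^\infty\bar u\ge\tau/2-x$, so the DSW has passed that point once $\tau>2$. Its leading edge therefore cannot keep following the isolated soliton law. A square-root edge like (3.23) may explain the small jump seen in the computations of [12], but we have not proved this.

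For the 3DBO equation, Theorem 1 holds on every line $Y,Z=\text{const}$. In the sense of (3.1) and (3.2), the front at large times lies at
$$X=-\frac{Y^2+Z^2}{4\lambda(t+t_0)}+\frac{t_0}2\log\frac t{t_0}+O\Big(t_0\Big(\log\log\frac t{t_0}\Big)^2\Big).$$

## 4. Conclusion

In the small dispersion limit, the DSW generated by a paraboloid step in the 3DBO equation stays in a thin layer around the classical shock. The proof allows any number of oscillatory phases and holds for all times. The sBO–Whitham system also has an explicit steady bore with the same speed.

The limit $\epsilon\to0$ is taken before $\tau$ becomes large. We have not shown that the limit is unique, that it has a single phase, or that it converges to the bore (3.22). The tail of that bore suggests that $\log^2T$ in (3.1) can be lowered to $\log T$.

## 5. Appendix

We prove Lemma 1. Constants here may depend on $\kappa$ and on the time interval.

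**Positivity of $L$.** Let $B=i(\frac12T_{\Lambda u}-\frac1{4h}T_u^2)$. The BO Lax identity [22] reads
$$[B,L]=T_{uu_x-h\Lambda u_x}.$$
It extends from decaying to step-like $u$ by cutting off at infinity. Since $h_\tau=h$, we get $L_\tau=[B,L]-2ih\partial_x$. The operator $B$ is skew-adjoint and bounded on $L^2_+$ and on $H^1_+=H^1\cap L^2_+$. Also $-i\partial_x\ge0$ on $L^2_+$. As $L\ge0$ initially by (2.4), conjugation by the unitary flow of $B$ gives $L\ge0$ for all $\tau$.

**Proof of (i).** Suppose that $g$ solves (3.4). Let $\varphi$ be the outer function with $|\varphi|^2=g$, so that $(\arg\varphi)_x=\frac12\Lambda\ell$. Multiplication by $\varphi$ is an automorphism of $H^1_+$. For $\theta\in H^1_+$, Eq. (3.4) gives
$$\begin{aligned}\kappa^{-1}\langle(\kappa+L)\varphi\theta,\varphi\theta\rangle&=\|\theta\|^2+\delta\int g\big(2\operatorname{Re}(\theta^*\Lambda\theta)-\Lambda|\theta|^2\big)\\&=\|\theta\|^2+\frac\delta\pi\iint g\,\frac{|\theta-\tilde\theta|^2}{(x-\tilde x)^2}.\end{aligned}\tag{5.1}$$
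For $\theta=K$ the right side is $1+(\delta/y)P_yg$, and the left side is at least $P_yg$. This gives the bound on $P_yg$.

Next, $\kappa\langle(\kappa+L)^{-1}K,K\rangle$ is the supremum over $\theta$ of
$$|\langle\varphi\theta,K\rangle|^2=e^{P_y\ell}|\langle\theta,K\rangle|^2$$
divided by (5.1). The upper bound follows because (5.1) is at least $\|\theta\|^2$. The lower bound follows from $\theta=K$.

**Proof of (ii).** The first claim is a nonlinear lower bound in the spirit of [23]. If $g(x)\ge8$, take $y=16\delta/g(x)\le2\delta$. Then $P_yg\le(2\delta/y)P_{2\delta}g\le g(x)/4$. By (3.5),
$$d\ge\frac\delta y\big(\sqrt g-\sqrt{P_yg}\big)^2\ge\frac{g^2}{64}.$$

Put $m_0=1+2/\kappa$ and $m_1=(|m|-m_0)_+$. Then $m_1$ is bounded in $L^1\cap L^2$. Integrate the second form of (3.6) over the bounded set $\{g>A\}$, on which $\int\Lambda g\ge0$. For $A$ large this gives $\|g\mathbf 1_{g>A}\|_2\le128\|m_1\|_2$. Multiply the first form by $(1/g-m_0)_+$, a nonincreasing function of $\ell$, and integrate. This gives $\|(1/g-m_0)_+\|_2\le\|m_1\|_2$.

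**Existence and uniqueness.** Uniqueness follows by evaluating (3.4) at an extremum of the difference of two solutions $\ell$. The derivative of the right side of (3.4) with respect to $\ell$ is $-g^{-1}(1+\mathcal K)$, where
$$\mathcal Ka=\frac\delta\pi\int\frac{(g+\tilde g)(a-\tilde a)}{(x-\tilde x)^2}\,d\tilde x=\delta\big(g\Lambda a+[\Lambda,a]g\big).\tag{5.2}$$
This operator is symmetric and nonnegative, and equals $2\delta g\Lambda$ up to order zero. Hence $\mathcal R=(1+\mathcal K)^{-1}$ maps $H^k$ onto $H^{k+1}$. By the maximum principle and symmetry, $\mathcal R$ preserves positivity and contracts every $L^q$.

Fix $\epsilon$ and replace $1-u$ by $\vartheta(1-u)$, with $0\le\vartheta\le1$. This preserves $L\ge0$, and $g=1$ is the solution at $\vartheta=0$. By the implicit function theorem, it suffices to bound solutions a priori.

At a maximum of $g$, (3.6) and (ii) give $g\le8+64\|m\|_\infty$. At a minimum, $1/g\le\|m\|_\infty$. Then $\ell_x=-\mathcal R(gm_x)$ is bounded in $L^2\cap L^\infty$, and $1/g-m$ is bounded in $L^2$. Calderón's commutator estimate bounds $d=\delta[\mathcal H,g]\ell_x$ in $H^1$, so (3.6) bounds $\ell_x$ in $H^1$. In this commutator the frequency of $g$ is at least the output frequency, so $\|d\|_{\dot H^k}\le C\|g\|_{\dot H^k}\|\ell_x\|_{H^1}$. Induction with (3.6) bounds all higher derivatives. The implicit function theorem also gives smoothness in $(\tau,\kappa)$.

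**Proof of (iii).** With $b=\log(g/\kappa)$, Eq. (3.4) reads
$$1+\kappa-u=e^{-b}-h\Lambda b+\frac h\pi\int\frac{e^{\tilde b-b}-1}{(x-\tilde x)^2}\,d\tilde x .$$
One derivative in $\kappa$ gives $(1+\mathcal K)w=g$. A second gives $(1+\mathcal K)b_{\kappa\kappa}\ge0$, because both exponentials are convex. So $w\ge0$ and $b_{\kappa\kappa}\ge0$.

Convexity gives $w\le2(b(\kappa/2)-b(\kappa))$. By (i) and $(\kappa/2+L)^{-1}\le2(\kappa+L)^{-1}$, it follows that $P_{4\delta}w\le2\log4$. The limits of $w$ at infinity are at most $1$. At a global maximum, $\delta g\Lambda w\le\mathcal Kw\le g$, so $w-P_{4\delta}w\le4\delta\Lambda w\le4$. Hence $w\le7$.

By (5.2) and (ii), every test function satisfies
$$\|\mathcal K\phi\|_{L^1\cap L^2}=O(\delta).\tag{5.3}$$
Thus $\mathcal Kw$ and $\mathcal K(w^2)$ tend to zero in distributions. The first gives $\bar w=\bar g$. Since $\mathcal K(w^2)\le2w(g-w)$, the second gives $\overline{w^2}\le\overline{gw}$. With $2gw\le g^2+w^2$, we get $\overline{gw}\le\overline{g^2}$.

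**Proof of (iv).** First freeze $h$, scale to $\delta=1$, and let a dot denote $\kappa^{-1}(\partial_\tau+z\partial_x)$. Then (2.3) reads $\dot m=mm_x+\Lambda m_x$. We verify that (3.4) maps the flow $\dot g=mg_x+\Lambda g_x$ to this equation.

Put $a=\Lambda\ell$ and $r=\Lambda g$, so that $r=1-g(m+a)$. The flow has the equivalent forms
$$\dot g=\ell_x-g_xa-\ell_xr+r_x,\qquad\dot\ell=-m_x-a_x-\ell_xa,$$
which are (3.7) with $\sigma=0$. Cotlar's identity gives
$$\Lambda\dot g=a_x-(ar-g_x\ell_x)_x-g_{xxx},\qquad\Lambda\dot\ell=-\Lambda m_x+\ell_{xxx}-aa_x+\ell_x\ell_{xx}.$$
Insert these in $g\dot m=-(m+a)\dot g-g\Lambda\dot\ell-\Lambda\dot g$. The local terms cancel because $g_{xx}=g\ell_{xx}+g_x\ell_x$. What remains is
$$g\dot m=g\Lambda m_x-m\big[(m+a)g_x+r_x\big]+a_x(ga+r-1)=g(\Lambda m_x+mm_x),$$
as required.

Now let $h_\tau=h$. The chain rule and the invertibility of $1+\mathcal K$ give (3.7), with
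$$\sigma=-h\,\partial_h\ell=\mathcal R(1-mg).$$
Since $\mathcal Rg\le w\le7$, we have $|\sigma|\le1+7m_0+\sigma_1$, where $\sigma_1=\mathcal R(gm_1)$. Symmetry and the Cauchy–Schwarz inequality for $\mathcal R$ give
$$\int(1+g)\sigma_1\le8\int gm_1\le C,\qquad\int\sigma_1^2\le7\int gm_1^2\le C\|g\|_\infty .$$
The first estimate bounds $\sigma$ and $g\sigma$ in $L^1+L^\infty$.

By (3.6), $2\delta\Lambda g\le1+|m|g$. For $y\le2\delta\le1$ this gives
$$g=P_yg+\int_0^yP_s\Lambda g\,ds\le\frac{4\delta}y+\frac{y+C\sqrt y\,\|g\|_\infty}{2\delta}.$$
Taking $y$ to be a small multiple of $\delta^2$ shows that $\|g\|_\infty\le C/\delta$. Hence $\|\sigma_1\|_2=O(\delta^{-1/2})$, and $\mathcal K\sigma\to0$ in distributions by (5.3). Finally, $\sigma-d=2\delta\Lambda g-\mathcal K\sigma\to0$. ∎
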